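\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bbO}{\mathbb{O}}
\newcommand{\bbM}{\mathbb{M}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Bo}{\mathcal{B}_{\mathrm{o}}}
\newcommand{\So}{S_{\mathrm{o}}}
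\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\title{Massive wave asymptotics without a decay rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the complete asymptotics of Klein--Gordon waves with Schwartz data on spacetimes that converge to Minkowski spacetime arbitrarily slowly. Sussman treated perturbations that are smooth on the octagonal compactification $\bbO$ and vanish to second order at its boundary. We ask only that the perturbation be a symbol tending to zero. The solution still decays rapidly at spacelike and null infinity, and at timelike infinity it has a full expansion about two solutions of the eikonal equation. On globally hyperbolic spacetimes, the map from Cauchy data to leading coefficients is an isomorphism of Schwartz spaces. Polyhomogeneous coefficients produce solutions of exponential-polyhomogeneous type. Decay cannot be replaced by smallness: the theorem fails for arbitrarily small perturbations of order zero.
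\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We are concerned with the late-time behavior of massive waves on spacetimes which approach Minkowski spacetime, but may do so very slowly. Fix $\m>0$ and $d\geq1$, and consider the operator
\begin{equation}\label{eq:P}
P=\square_g+\m^2+2iW+V+Q
\end{equation}
on $\R^{1,d}_{t,x}$. Here $g$ is a Lorentzian metric, $W$ is a real vector field, $V$ is a real function, and $Q$ is a complex first-order operator, all smooth. For the Minkowski metric $g_\bbM=-dt^2+dx^2$ we have $\square=\partial_t^2-\sum\partial_{x_j}^2$. We study smooth solutions of the initial value problem (IVP)
\begin{equation}\label{eq:IVP}
Pu=f\in\cS(\R^{1,d}_+),\qquad u|_{t=0},\ \partial_tu|_{t=0}\in\cS(\R^d)
\end{equation}
on $\R^{1,d}_+=\{t\geq0\}$, where $\cS(\R_+^{1,d})$ consists of restrictions of Schwartz functions. The other half-space is handled by reversing time.

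For $P=\square+\m^2$, H\"ormander \cite[\S7.2]{Hor} showed that $u$ is a Schwartz function plus two oscillatory tails inside the light cone, each with a full expansion. Sussman \cite[Thm.\ 2]{Sus} extended this to short-range perturbations. He works on the compactification $\bbO$ obtained from the radial compactification $\bbM$ by blowing up null infinity and adjoining the square roots of the defining functions of the new faces. Our purpose is to remove the short-range hypothesis entirely.

We measure perturbations in the same frame as \cite{Sus}. Put $r=|x|$, $\theta=x/r$, $\ell_\pm=t\pm r$, and
\begin{equation}\label{eq:Z}
\begin{gathered}
\varrho=(\la\ell_+\ra\la\ell_-\ra)^{-1/2},\qquad N_\pm=\tfrac12\la\ell_\pm\ra(\partial_t\pm\partial_r),\\
Z_0=N_++N_-,\qquad Z_j=\theta_j(N_+-N_-)+\varrho^{-1}(\partial_{x_j}-\theta_j\partial_r)\quad(1\leq j\leq d).
\end{gathered}
\end{equation}
Then $\varrho$ is a total boundary-defining function of $\bbO$, and the $\varrho Z_\alpha$ form a $g_\bbM$-orthonormal frame of Sussman's de,sc-tangent bundle. Let $\cB$ be the space of smooth functions $a$ such that $Z^Ia=Z_{\alpha_1}\cdots Z_{\alpha_k}a$ is bounded for every word $I$, including the empty one. It contains $C^\infty(\bbO)$ and all bounded conormal functions on $\bbO$. Let $\Bo\subset\cB$ be the subspace on which every $Z^Ia$ tends to zero at infinity. Summing over repeated indices, write
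\begin{equation}\label{eq:coeff}
g^{-1}=\varrho^2G^{\alpha\beta}Z_\alpha\otimes Z_\beta,\qquad W=\varrho W^\alpha Z_\alpha,\qquad Q=\varrho^2q^\alpha Z_\alpha+\varrho q,
\end{equation}
and let $\eta=\operatorname{diag}(-1,1,\dots,1)$. We call $P$ \emph{weakly admissible} if
\begin{equation}\label{eq:adm}
G^{\alpha\beta}-\eta^{\alpha\beta},\ W^\alpha,\ V\in\Bo,\qquad q^\alpha,\ q\in\cB.
\end{equation}
No rate is imposed; decay like $1/\log\log(10/\varrho)$ is allowed. By comparison, \cite[Thm.\ 2]{Sus} assumes $G-\eta\in\varrho^2C^\infty(\bbO)$, $W=V=0$ and $q^\alpha,q\in\varrho C^\infty(\bbO)$, together with global hyperbolicity and non-trapping.

Inside the forward light cone we use the coordinates $\tau=(t^2-r^2)^{1/2}$ and $y=x/\tau\in\R^d$. Let $\cC=\{\tau\geq1\}$. Throughout, $\chi\in C^\infty(\R)$ vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$. We begin with the most explicit case of our results.

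\begin{theorem}\label{thm:smooth}
Let $P$ be weakly admissible, and suppose that the functions in \eqref{eq:adm} are smooth on $\bbO$. Put
\[
h_\pm(y)=\pm\frac1{2\m}\lim_{\tau\to\infty}\tau\,e^{\mp i\m\tau}(P-\square-\m^2)e^{\pm i\m\tau}.
\]
Then every smooth solution of \eqref{eq:IVP} has the form
\[
u=u_0+\chi(\tau)\tau^{-d/2}\sum_\pm e^{\pm i\m\tau}\tau^{ih_\pm(y)}u_\pm,\qquad
u_\pm\sim\sum_{j=0}^\infty\sum_{k=0}^{2j}\tau^{-j}(\log\tau)^kc^\pm_{j,k}(y),
\]
with $u_0\in\cS(\R^{1,d}_+)$. The expansion holds in $\cS(\R^d_y)$ and may be differentiated in $\tau$. If $h_\pm=0$, then no logarithms occur in $u_\pm$.
\end{theorem}

Under the hypotheses of \cite{Sus} we have $h_+=h_-=0$, and Theorem \ref{thm:smooth} reduces to the main theorem of that paper.

\subsection{Limitations of the Minkowski phase}

Heuristically, a perturbation of size $\omega(\tau)$ changes the phase of a wave by $\int\omega\,d\tau$, and the velocity of a particle by $\int\omega\,d\tau/\tau$. When the first integral diverges, the phase $\m\tau$ must be corrected. Doing so with a Hamilton--Jacobi equation is a classical idea in long-range scattering \cite{Hor76,DG}; see \cite{Ger} for stationary Klein--Gordon operators. Logarithmic corrections are also familiar from nonlinear problems \cite{LS,CL}. When the second integral diverges as well, particles need not have asymptotic velocities, and the leading amplitude cannot be expected to be a function of $y$.

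Since \cite{Sus}, Molodyk and Vasy \cite{MV} have extended the de,sc-propagation theory to conormal perturbations with a power rate of decay, on more general backgrounds than ours. Their class includes radiative solutions of the Einstein vacuum equations. They locate the wavefront set of solutions, which controls decay at null infinity, and construct the distinguished propagators. Molodyk \cite{Mol} develops scattering theory in such a setting. The expansions stated in \cite[\S3.6]{Mol} are those of \cite{Sus}, under the short-range hypothesis. We know of no earlier full expansion, uniform up to null infinity, for general long-range metrics, even with a power rate.

\subsection{A better phase}

The vector fields
\[
E_0=\tau\partial_\tau,\qquad E_j=\partial_{y_j}+\frac{y_j}{1+\la y\ra}\,y\cdot\partial_y\quad(1\leq j\leq d)
\]
form a frame on $\cC$, and $E_1,\dots,E_d$ are orthonormal for the hyperbolic metric on $\R^d_y\cong\bbH^d$. Define
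\[
S^\alpha=\{a:|E^Ia|\leq C_I\tau^\alpha\ \forall I\},\qquad
\cS^\alpha=\bigcap_N\la y\ra^{-N}S^\alpha .
\]
Let $\So\subset S^0$ consist of those $a$ with $\sup_y|E^Ia|\to0$ as $\tau\to\infty$, for all $I$. A superscript $\alpha+$ denotes the intersection over all orders greater than $\alpha$. The space $\cS^{-\infty}$ is the Schwartz space of $\cC$.

Near timelike infinity, $\la y\ra^{-1}$ is a defining function of null infinity in $\bbO$. So $\cS^\alpha$ consists of symbols that vanish to infinite order at null infinity. Here is our main theorem.

\begin{theorem}\label{thm:main}
Let $P$ be weakly admissible. Then there exist, depending only on $P$,
\begin{itemize}
\item real phases $\Phi_\pm\in\pm\m\tau+\tau\So$, solving $g^{-1}(d\Phi,d\Phi)-2W\Phi+\m^2+V=0$ where $t-r$ is large,
\item functions $\Gamma_\pm\in S^{0+}$ with $|\Gamma_\pm|\leq C\log\tau$,
\item real vector fields $X_\pm=E_0+X_\pm^jE_j$ with $X^j_\pm\in\So$, and
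\item linear operators $\cK_\pm$ mapping $\cS^{-j+}$ to $\cS^{-j-1+}$ for all $j\geq0$,
\end{itemize}
such that the following holds.

\textup{(a)} Every smooth solution of \eqref{eq:IVP} has the form
\begin{equation}\label{eq:main}
u=u_0+\chi(\tau)\tau^{-d/2}\sum_\pm e^{i\Phi_\pm-\Gamma_\pm}a_\pm,\qquad u_0\in\cS(\R^{1,d}_+),\quad a_\pm\in\cS^{0+}.
\end{equation}
There are unique $a^{(0)}_\pm\in\cS^{0+}$ with $X_\pm a_\pm^{(0)}=0$ and
\begin{equation}\label{eq:exp}
a_\pm-\sum_{j<J}\cK_\pm^ja_\pm^{(0)}\in\cS^{-J+}\qquad\text{for all }J\geq1.
\end{equation}

\textup{(b)} Suppose also that $g$ is globally hyperbolic, with $\{t=0\}$ a spacelike Cauchy hypersurface. Then, for $f=0$, the map taking the Cauchy data to the pair $b_\pm=a^{(0)}_\pm|_{\tau=1}$ is a topological automorphism of $\cS(\R^d)^2$.
\end{theorem}

The integral curves of $X_\pm$ are classical trajectories, and $\cK_\pm$ is a second-order differential operator followed by integration along them. Part (a) needs no causality or non-trapping assumption. Applying (b) in both time directions shows that the scattering operator is an automorphism of $\cS(\R^d)^2$.

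Given a rate, the result can be put in a more familiar form.

\begin{theorem}\label{thm:rates}
Let $P$ be weakly admissible. In each of the following cases there are phases $\phi_\pm$, depending only on $P$, such that every smooth solution of \eqref{eq:IVP} has the form $u=u_0+\chi(\tau)\tau^{-d/2}\sum_\pm e^{i\phi_\pm}u_\pm$ with $u_0\in\cS(\R_+^{1,d})$.

\textup{(a)} If the functions in \eqref{eq:adm} lie in $\varrho^\epsilon\cB$, where $0<\epsilon<1$, then $\phi_\pm\in\pm\m\tau+S^{1-\epsilon}$ is real and $u_\pm\in\cS(\R^d_y)+\cS^{-\epsilon}$. If moreover $G-\eta,W^\alpha,V\in\varrho^{1+\epsilon}\cB$, then we may take $\phi_\pm=\pm\m\tau$.

\textup{(b)} If the functions in \eqref{eq:adm} are polyhomogeneous on $\bbO$ with real exponents, then $\phi_\pm\mp\m\tau$ is a finite sum of terms $\tau^\alpha(\log\tau)^kc(y)$ with $\alpha<1$ and $c$ polyhomogeneous. The amplitudes $\chi u_\pm$ are bounded, polyhomogeneous on $\bbO$, and vanish to infinite order at null and spacelike infinity.
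\end{theorem}

\begin{remark}[Other notions of asymptotic flatness]
One often assumes instead that the Cartesian components of $g-g_\bbM$ are symbols of order $-\epsilon$, as in \cite{GW}. Such a metric need not satisfy \eqref{eq:adm}, because its light cones drift away from the flat ones. Proposition \ref{prop:cart} repairs this by a change of coordinates, so Theorem \ref{thm:main} covers that class for every $\epsilon>0$. This reduction does use the power rate. As in \cite{Sus}, stationary perturbations are not covered.
\end{remark}

\subsection{Perturbations of order zero obstruct decay}

Theorem \ref{thm:main} implies rapid decay at null infinity, uniformly up to timelike infinity: there is a $\kappa$ such that
\begin{equation}\label{eq:rapid}
|u|\leq C_N\tau^\kappa\la y\ra^{-N}\quad\text{on }\cC,\quad\text{for all }N.
\end{equation}
Even this consequence fails if the perturbation is small but does not tend to zero.

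\begin{theorem}\label{thm:sharp}
In every dimension there are metrics $g_\delta$, $0<\delta\ll1$, with the following properties. They are globally hyperbolic, with spacelike Cauchy hypersurface $\{t=0\}$. Their coefficients $G^{\alpha\beta}$ are smooth on $\bbO$ and tend to $\eta^{\alpha\beta}$ in $C^\infty(\bbO)$ as $\delta\to0$. Some solution of $(\square_{g_\delta}+\m^2)u=0$ with Schwartz Cauchy data violates \eqref{eq:rapid} for every $\kappa$.
\end{theorem}

\subsection{Summary of methods}

We use energy estimates in place of microlocal propagation. They are arranged so that the loss of decay is \emph{independent of the number of derivatives}. For this it suffices that the harmful top-order commutators be $o(1)$; they need not be integrable.

In \S\ref{sec:frames} we set up the frames and an energy current. As in the Kaluza--Klein construction, the mass is treated as one more derivative. In \S\ref{sec:dynamics} we solve the eikonal equation, which is a damped Hamilton--Jacobi equation in the variable $\log\tau$.

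In \S\ref{sec:null} we prove rapid decay at null infinity. The $Z_\alpha$ are the edge-b vector fields used by Hintz and Vasy \cite{HV} for massless waves, and our weighted multipliers are in the spirit of theirs. The principle that regularity yields decay of massive waves at null infinity goes back to \cite{Kla,Hor}. What makes the estimate close is a cancellation in the commutator, Lemma \ref{lem:comm}.

In \S\ref{sec:timelike} we choose a time coordinate and a gauge in which both phases are linear, and then separate the two oscillations. The theorems are proved in \S\ref{sec:proofs}. The final iteration of the transport equation and the Borel summation there follow the scheme of \cite[\S\S3.3, 7.2]{Sus}.

\subsection*{Index of notation}
\begin{itemize}
\item Greek indices run over $0,\dots,d$, lowercase Latin indices over $1,\dots,d$, and the indices $A,B,C$ over $0,\dots,d+1$. A word is \emph{spatial} if its letters lie in $\{1,\dots,d\}$.
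\item $\lambda=\tau/\la y\ra$. It satisfies $t-r\leq\lambda\leq2(t-r)$, and $1/\lambda$ defines future timelike infinity in $\bbO$.
\item $S^\mu(\bbM)$, the Cartesian symbols: $|\partial^\gamma a|\leq C_\gamma\la t,x\ra^{\mu-|\gamma|}$.
\item $P'$, the truncation of $P$ defined in \S\ref{sub:cyl}.
\end{itemize}

\section{Frames on the octagonal compactification}\label{sec:frames}

\subsection{The global frame}

Define global coordinates $(\sigma,z)\in\R\times\R^d$ by $t=\la z\ra\sinh\sigma$ and $x=z\cosh\sigma$. Writing $|z|=\sinh\mathsf r$, we have $\ell_\pm=\sinh(\sigma\pm\mathsf r)$ and $\varrho^{-2}=\cosh^2\sigma+|z|^2$. Formula \eqref{eq:Z} becomes
\begin{equation}\label{eq:Zz}
Z_0=\partial_\sigma,\qquad Z_j=\mu\,\partial_{z_j}+\frac{\tanh^2\sigma}{\la z\ra+\mu}\,z_j\,z\cdot\partial_z,\qquad\mu=\la z/\cosh\sigma\ra.
\end{equation}
In particular the frame is smooth at $r=0$. With $n_j=z_j/\la z\ra$,
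\begin{equation}\label{eq:n}
Z_j\log\la z\ra=n_j,\qquad n_jZ_j=z\cdot\partial_z .
\end{equation}
The function $\Omega=\la z\ra\cosh\sigma$ is comparable to $\la t,x\ra$, and $\Omega\leq\varrho^{-2}\leq\Omega^2$. Let $\cB Z$ denote the span of the $Z_\alpha$ over $\cB$.

\begin{lemma}\label{lem:frame}
We have $[Z_\alpha,Z_\beta]\in\cB Z$, and $n_j$, $Z_\alpha\log\varrho$, $Z_\alpha\log\Omega$ lie in $\cB$. The Cartesian derivatives lie in $\varrho^2\Omega\,\cB Z\subset\cB Z$. Moreover $S^\mu(\bbM)\subset\Omega^\mu\cB$ and $\cS(\R^{1,d})=\bigcap_N\varrho^N\cB$.
\end{lemma}

\begin{proof}
On $|z|\leq2$, the coefficient matrix in \eqref{eq:Zz} and its inverse have bounded $(\sigma,z)$-derivatives. On $|z|\geq1$ we have $Z_j=\theta_j\partial_{\mathsf r}+\omega\Upsilon_j$, where $\Upsilon_j=r\partial_{x_j}-x_j\partial_r$ is a vector field on the sphere and $\omega^2=\sinh^{-2}\mathsf r+\cosh^{-2}\sigma$. There $\omega$ and all positive-order derivatives of $\log\omega$ are bounded, and $\partial_{\mathsf r},\omega\Upsilon_j\in\cB Z$. The first sentence follows in both regions.

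Put $x_0=t$. Since $x_0=\Omega\tanh\sigma$ and $x_j=\Omega n_j$, we get $Z_\alpha x_\beta\in\Omega\cB$. Orthonormality gives $\partial_{x_\beta}=\varrho^2\sum_\alpha\pm(Z_\alpha x_\beta)Z_\alpha$. The remaining claims follow.
\end{proof}

\subsection{The cylinder}\label{sub:cyl}

The $E_\alpha$ are given by \eqref{eq:Z} with $\la\ell_\pm\ra$ replaced by $\ell_\pm$, and hence $\varrho^{-1}$ by $\tau$. On $\{\lambda\geq2\}$ we have $\ell_\pm\geq1$. On the closure of this set in $\bbO$, the function $\varrho\tau$ is therefore smooth and positive, and the orthonormal frames $\varrho Z_\alpha$ and $\tau^{-1}E_\alpha$ differ by a smooth Lorentz matrix. We also have $[E_0,E_j]=0$, while $E_j\log\la y\ra$ and the structure functions of the $E_j$ lie in $S^0$.

For $R\geq2$, let $P'$ be obtained from $P$ by multiplying $g^{-1}-g_\bbM^{-1}$, $W$, $V$ and $Q$ by $\chi(\lambda/R)$. Thus $P'=P$ on $\{\lambda\geq2R\}$. When working on $\cC$, we use $g,G,W,V,q$ for the coefficients of $P'$, with $(\tau^{-1},E_\alpha)$ in place of $(\varrho,Z_\alpha)$ in \eqref{eq:coeff}. Then
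\[
G-\eta,\ W^\alpha,\ V\in\So,\qquad q^\alpha,\ q\in S^0 .
\]
The cutoffs are bounded in $S^0$ and supported in $\{\tau\geq R\}$. Hence $G-\eta$, $W^\alpha$ and $V$ tend to zero in $S^0$ as $R\to\infty$. We will fix one large $R$.

The coordinate change $(t,x)\leftrightarrow(\tau,y)$ has polynomially bounded derivatives on $\cC$, so the two notions of Schwartz function there agree. Also $(1-\chi(\lambda/R))\cS^\alpha\subset\cS^{-\infty}$, because $\tau\leq2R\la y\ra$ on the support of the first factor.

\subsection{The energy current}\label{sub:current}

Let $Z_{d+1}$ be multiplication by $i\m\varrho^{-1}$. Then $[Z_\alpha,Z_{d+1}]\in\cB Z_{d+1}$, and
\begin{equation}\label{eq:L}
L:=\varrho^{-2}P=-G^{AB}Z_AZ_B+b^AZ_A,\qquad b^A\in\cB.
\end{equation}
Here $G^{\alpha,d+1}=-W^\alpha/\m$ and $G^{d+1,d+1}=1+V/\m^2$. So $G^{AB}$ is real and symmetric, and $G^{AB}-\eta^{AB}\in\Bo$, where $\eta^{d+1,d+1}=1$. Put $|Z^kv|^2=\sum|Z^Iv|^2$, summed over words of length $k$ in the letters $0,\dots,d+1$. By the definition of $Z_{d+1}$,
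\begin{equation}\label{eq:lower}
|Z^kv|\leq(\varrho/\m)^N|Z^{k+N}v|.
\end{equation}

Writing $v_A=Z_Av$, define the vector field
\[
J[v]=-2\operatorname{Re}(G^{\alpha B}v_B\bar v_0)Z_\alpha+G^{BC}\operatorname{Re}(v_B\bar v_C)Z_0 .
\]
We take divergences with respect to $d\mu=\varrho^{d+1}dt\,dx$. The frame $Z_\alpha$ has unit volume, so each $\dv Z_\alpha$ is bounded. Since $Z_{d+1}$ is purely imaginary, $(Z_{d+1}v_B)\bar v_0+v_B\overline{Z_{d+1}v_0}=0$. The product rule therefore gives
\begin{equation}\label{eq:div}
\big|\dv J[v]-2\operatorname{Re}(Lv\,\bar v_0)\big|\leq C_0|Zv|^2,
\end{equation}
where $C_0$ depends only on $L$. Indeed, the remaining second derivatives combine into the commutators $[Z_A,Z_0]v$.

We will use the weights $\sigma$, $U=\sigma-\log\la z\ra$ and $\Xi=2\sigma+\log\la z\ra$. Put
\[
Y_j=Z_j+n_jZ_0,\qquad Y_{d+1}=Z_{d+1},\qquad|Yv|^2=|Y_1v|^2+\dots+|Y_{d+1}v|^2 .
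\]
If $G^{AB}=\eta^{AB}$, then $J[v]\sigma=|Zv|^2$ and $J[v]\log\la z\ra=-2\operatorname{Re}(n_jv_j\bar v_0)$, so that $J[v]U=|Yv|^2+\la z\ra^{-2}|v_0|^2$. In general, up to errors $O(\max|G^{AB}-\eta^{AB}|)|Zv|^2$,
\begin{equation}\label{eq:flux}
J[v]\sigma=|Zv|^2,\qquad J[v]U\geq|Yv|^2,\qquad J[v]\Xi\geq|Zv|^2 .
\end{equation}

\section{Classical dynamics on the cylinder}\label{sec:dynamics}

In this section $s=\log\tau$, so that $E_0=\partial_s$.

\subsection{The eikonal equation}

Let $p(d\phi)=g^{-1}(d\phi,d\phi)-2W\phi+\m^2+V$. For $\phi=\pm\m\tau(1+w)$, put $\zeta_0=(E_0+1)w$, $\zeta_j=E_jw$ and $\xi_\alpha=\delta_{\alpha0}+\zeta_\alpha$. Then $\tau^{-1}E_\alpha\phi=\pm\m\xi_\alpha$, and
\begin{equation}\label{eq:eik}
\begin{gathered}
p(d\phi)=2\m^2\big(\cN[w]-(E_0+1)w\big),\\
\cN[w]=\tfrac12\eta^{\alpha\beta}\zeta_\alpha\zeta_\beta+\tfrac12(G-\eta)^{\alpha\beta}\xi_\alpha\xi_\beta\mp\m^{-1}W^\alpha\xi_\alpha+\tfrac12\m^{-2}V .
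\end{gathered}
\end{equation}

\begin{proposition}\label{prop:eik}
For large $R$ there are real $w_\pm\in\So$, vanishing at $\tau=1$, such that $\Phi_\pm=\pm\m\tau(1+w_\pm)$ solves $p(d\Phi_\pm)=0$ on $\cC$. The functions $w_\pm$ and $E_\alpha w_\pm$ tend to zero uniformly as $R\to\infty$. If $G-\eta,W^\alpha,V\in S^{-\epsilon}$ with $0<\epsilon<1$, then $w_\pm\in S^{-\epsilon}$.
\end{proposition}

\begin{proof}
Write $\zeta'=(\zeta_1,\dots,\zeta_d)$. For $|\zeta'|\leq1$ and $R$ large, solving $p=0$ for $\zeta_0$ gives
\begin{equation}\label{eq:HJ}
\partial_sw+w=H(s,y,\zeta'),\qquad H=\la\zeta'\ra-1+h(s,y,\zeta').
\end{equation}
Here $h$ is a smooth function of $\zeta'$ and of $G-\eta,W^\alpha,V$, and it vanishes when the latter do. Let $\varepsilon_k(s)$ be the supremum over $y$ and $\zeta'$ of the derivatives of $h$ in $E_j$ and $\zeta'$ of order at most $k$. Then $\varepsilon_k(s)\to0$ as $s\to\infty$, and $\sup\varepsilon_2\to0$ as $R\to\infty$.

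Let $M_k(s)$ be the supremum of $|E^Iw(s,y)|$ over $y$ and over spatial words with $|I|\leq k$. Start with $w=0$ at $s=0$. As long as $M_2$ is small, the method of characteristics continues the solution for a fixed time, with bounded derivatives of all orders. This is uniform over $\bbH^d$, since the $E_j$ have uniformly smooth coefficients in normal coordinates. So it suffices to prove a priori bounds.

Let $D=\partial_s-H_{\zeta_j}E_j$, with $H_{\zeta_j}$ evaluated on the solution. We claim that, for $k\geq2$ and spatial $I$ with $|I|\leq k$,
\begin{equation}\label{eq:HJk}
|(D+1)E^Iw|\leq C_k\big(\varepsilon_k+(\varepsilon_k+M_2)M_k+M_{k-1}^2+M_{k-1}^k\big).
\end{equation}
For the empty word this holds because $\la\zeta'\ra-1$ vanishes to second order. Otherwise, apply $E^I$ to \eqref{eq:HJ}. The right side becomes a sum of terms
\[
(E^{I_0}\partial_{\zeta'}^lH)\prod_{i=1}^lE^{I_i}E_{j_i}w,\qquad|I_0|+\dots+|I_l|=|I|,\quad|I_1|,\dots,|I_l|\geq1 .
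\]
The term with $l=0$ is $O(\varepsilon_k)$. Those with $l=1$ and $|I_0|\geq1$ are $O(\varepsilon_kM_k)$. The term $H_{\zeta_j}E^IE_jw$ differs from $H_{\zeta_j}E_jE^Iw$ by $O((\varepsilon_1+M_1)M_k)$. If $l\geq2$, then either every factor has order less than $k$, or $l=2$ and the orders are $k$ and $2$. This proves \eqref{eq:HJk}.

Now integrate along the flow of $D$. While $M_2$ is small,
\[
M_2(s)\leq C\int_0^se^{s'-s}\big(\varepsilon_2+M_2^2\big)\,ds' .
\]
For large $R$, a continuity argument gives $M_2\leq2C\sup\varepsilon_2<1/(2C)$, so the solution is global. The same inequality then gives $\limsup M_2\leq\frac12\limsup M_2$, so $M_2\to0$.

The coefficient of $M_k$ in \eqref{eq:HJk} thus tends to zero. Gr\"onwall's inequality yields, for every $\delta>0$,
\[
M_k(s)\leq C_{k,\delta}\int_0^se^{-(1-\delta)(s-s')}\big(\varepsilon_k+M_{k-1}^2+M_{k-1}^k\big)\,ds' .
\]
For $k=2$ the last two terms can be omitted, since $M_1^2\leq M_2M_k$. By induction, $M_k\to0$ for all $k$. If every $\varepsilon_k$ is $O(e^{-\epsilon s})$, then taking $\delta<1-\epsilon$ shows the same for every $M_k$. The $s$-derivatives are read off from \eqref{eq:HJ}.
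\end{proof}

\subsection{The transport equation}

\begin{lemma}\label{lem:transport}
Let $X=E_0+X^jE_j$, with $X^j\in\So$ real.

\textup{(a)} Let $\alpha>0$ and $N\geq0$. Suppose that $a$ is smooth, that $Xa\in\la y\ra^{-N}S^\alpha$, and that $E^Ia|_{\tau=1}=O(\la y\ra^{-N})$ for all spatial $I$. Then $a\in\la y\ra^{-N}S^\alpha$.

\textup{(b)} If $\alpha<0$, then $X:\cS^\alpha\to\cS^\alpha$ is bijective.
\end{lemma}

\begin{proof}
The integral curves of $X$ have bounded speed in $\bbH^d$, so each runs from $s=0$ to $s=\infty$. The function $X\log\la y\ra$ and the coefficients of the spatial vector fields $[X,E_j]$ lie in $\So$. Hence the vector $\mathbf a=(\la y\ra^NE^Ia)$, indexed by spatial words with $|I|\leq k$, satisfies
\[
X\mathbf a=\mathbf M\mathbf a+(\la y\ra^NE^IXa)
\]
for a matrix $\mathbf M$ with entries in $\So$. Along the integral curves, the propagator of this system from $s'$ to $s$ is uniformly $O(e^{\delta|s-s'|})$ for every $\delta>0$. Duhamel's formula bounds the spatial derivatives in (a), and the equation then bounds the $s$-derivatives.

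For (b), let $F\in\cS^\alpha$, and solve $Xa_l=F$ with $a_l=0$ at $s=l$. By the same formula, $a_l$ converges as $l\to\infty$ to a solution in $\cS^\alpha$. A decaying function that is constant on integral curves vanishes, which gives injectivity.
\end{proof}

Write $Q=Q_1+Q_0$, with $Q_1$ a vector field and $Q_0$ a function. For any $\phi$,
\begin{equation}\label{eq:conj}
e^{-i\phi}P'e^{i\phi}=p(d\phi)-2i(\nabla^g\phi-W)+\big(i(\square_g\phi)+i(Q_1\phi)+Q_0\big)+\square_g+Q_1 .
\end{equation}
Take $\phi=\Phi_\pm$ and drop the subscript. By Proposition \ref{prop:eik}, $-2i(\nabla^g\Phi-W)=\nu\tau^{-1}X$, where $\nu\in\pm2i\m+\So$ is bounded away from zero and $X$ is as in Lemma \ref{lem:transport}. Therefore
\[
\tau^{d/2}e^{-i\Phi}P'e^{i\Phi}\tau^{-d/2}=\nu\tau^{-1}(X+\gamma-\cR_0).
\]
Here $\gamma\in S^0$, and $\cR_0$ is a second-order operator in the $E_\alpha$ with coefficients in $S^{-1}$.

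Define $\Gamma$ by $X\Gamma=\gamma$ and $\Gamma|_{\tau=1}=0$. Then $|\Gamma|\leq C\log\tau$, and $\Gamma\in S^{0+}$ by Lemma \ref{lem:transport}(a). In particular $e^{\Gamma},e^{-\Gamma}\in S^{C+}$. The operator $\cR=e^\Gamma\cR_0e^{-\Gamma}$ has coefficients in $S^{-1+}$, and
\begin{equation}\label{eq:WKB}
P'\big(\tau^{-d/2}e^{i\Phi-\Gamma}a\big)=\nu\,\tau^{-1-d/2}e^{i\Phi-\Gamma}(Xa-\cR a).
\end{equation}
Finally, put $\cK=X^{-1}\cR$, using the inverse from Lemma \ref{lem:transport}(b). This defines all of the objects in Theorem \ref{thm:main}.

\section{Decay at null infinity}\label{sec:null}

In this section $o(1)$ denotes a bounded function, independent of the solution, which tends to zero at infinity. It may depend on $k$.

\begin{lemma}\label{lem:comm}
For every $k$ there is a $C_k$ such that
\[
\Big(\sum_{|I|=k}|[L,Z^I]v|^2\Big)^{1/2}\leq C_k|YZ^kv|+o(1)|Z^{k+1}v| ,
\]
where $|YZ^kv|^2=\sum_{|I|=k}|YZ^Iv|^2$.
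\end{lemma}

\begin{proof}
Call an operator negligible if it is a sum of terms in $\cB Y_AZ_B$ (with $A\geq1$), $\Bo Z_AZ_B$ and $\cB Z_A$. We first show that $[L,Z_C]$ is negligible. By \eqref{eq:L} we may replace $L$ by $-\eta^{AB}Z_AZ_B$. Any term involving the index $d+1$ retains a factor $Y_{d+1}$. It remains to consider $-2\eta^{\alpha\beta}Z_\alpha[Z_\beta,Z_\gamma]$.

Since $Z_0U=1$ and $Y_jU=0$, each $F\in\cB Z$ equals $(FU)Z_0$ modulo $\sum\cB Y_j$. So, modulo negligible terms, our operator is $cZ_0^2$, where
\begin{align*}
c&=-2\eta^{\alpha\beta}(Z_\alpha U)\,[Z_\beta,Z_\gamma]U\\
&=-2\eta^{\alpha\beta}(Z_\alpha U)Z_\beta(Z_\gamma U)+Z_\gamma\big(\eta^{\alpha\beta}Z_\alpha U\,Z_\beta U\big)\\
&=2(\partial_\sigma+z\cdot\partial_z)(Z_\gamma U)-Z_\gamma\la z\ra^{-2}.
\end{align*}
The last step uses \eqref{eq:n}. For $\gamma=0$ both terms vanish. For $\gamma=j$ they are $-2n_j\la z\ra^{-2}$ and $2n_j\la z\ra^{-2}$. Thus $c=0$.

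Now $[L,Z^I]$ is a sum of operators $Z^{I'}[L,Z_C]Z^{I''}$. Move the coefficient and the factor $Y_A$ to the left. This produces only words of length at most $k$, with coefficients in $\cB$. By \eqref{eq:lower} these contribute $O(\varrho)|Z^{k+1}v|$.
\end{proof}

\begin{proposition}\label{prop:null}
Every smooth solution of \eqref{eq:IVP} is rapidly decaying, with all derivatives, on $\{t\geq0,\ t-r\leq C\}$, for every $C$.
\end{proposition}

\begin{proof}
Fix $k$, and put $J_k=\sum_{|I|=k}J[Z^Iu]$. By \eqref{eq:div}, Lemma \ref{lem:comm} and Cauchy--Schwarz,
\[
\dv J_k\leq(C_0+2+o(1))|Z^{k+1}u|^2+C_k^2|YZ^ku|^2+|Z^kLu|^2 .
\]
Let $\psi=(C_0+4)\sigma+C_k^2U$. Note that the coefficient of $\sigma$ does not depend on $k$. By \eqref{eq:flux}, outside a compact set,
\[
\dv(e^{-\psi}J_k)\leq e^{-\psi}\big(|Z^kLu|^2-|Z^{k+1}u|^2\big).
\]

Integrate over the compact region $\{\sigma\geq0,\ \Xi\leq M\}$, and let $M\to\infty$. The exceptional compact set contributes a constant, as $u$ is smooth. For large $M$, the outward flux through $\{\Xi=M\}$ is nonnegative by \eqref{eq:flux}. The flux through $\{\sigma=0\}=\{t=0\}$ is bounded. Indeed, $G^{00}\to-1$ at infinity, so the equation shows that every derivative of $u$ restricts to a Schwartz function there. Since $Lu$ is Schwartz, we conclude that
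\[
\int_{t\geq0}e^{-\psi}|Z^{k+1}u|^2\,d\mu<\infty .
\]

On $\{t\geq0,\ t-r\leq C\}$ the function $U$ is bounded above, and $e^{-\sigma}\geq\varrho/2$. So $\varrho^{C_0+4}|Z^{k+1}u|^2$ is integrable there for every $k$. By \eqref{eq:lower}, so is $\varrho^{-N}|Z^ku|^2$ for all $k$ and $N$. Lemma \ref{lem:frame} and Sobolev embedding complete the proof, since $C$ is arbitrary.
\end{proof}

\section{Regularity at timelike infinity}\label{sec:timelike}

Put $\cA^\kappa=\bigcap_{N\geq0}\la y\ra^{-N}S^{\kappa+N}$. This section is devoted to the following statement.

\begin{proposition}\label{prop:split}
\textup{(a)} Let $v\in C^\infty(\cC)$ be supported in $\{\lambda\geq2\}$, with $P'v\in\cS^{-\infty}$. Then there are $\kappa\in\R$ and $v_\pm\in\cA^\kappa$ such that $v-\sum_\pm e^{i\Phi_\pm}v_\pm\in\cS^{-\infty}$.

\textup{(b)} If $v_\pm\in\cA^\kappa$ and $\sum_\pm e^{i\Phi_\pm}v_\pm\in\cS^{-\infty}$, then $v_+,v_-\in\cS^{-\infty}$.
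\end{proposition}

\subsection{A normal form}

Write $\Phi_\pm=\Theta\pm\m T$, so that $T=\tau(1+\frac12(w_++w_-))$ and $\Theta\in\tau\So$. By Proposition \ref{prop:eik}, $(T,y)$ are global coordinates identifying $\cC$ with $[1,\infty)\times\bbH^d$. The corresponding frame is
\[
E_0'=T\partial_T=(E_0\log T)^{-1}E_0,\qquad E_j'=E_j-(E_j\log T)E_0' .
\]
It differs from the frame $E_\alpha$ by a small matrix with entries in $\So$, and so it defines the same symbol spaces. For the rest of this section we use these coordinates and drop the primes from the frame. We also put $s=\log T$ and $E_{d+1}=i\m T$.

The operator $e^{-i\Theta}P'e^{i\Theta}$ has the same form as $P'$, with $p$ replaced by $p(\cdot+d\Theta)$. This quadratic polynomial vanishes at both $\m\,dT$ and $-\m\,dT$. Its value at $\xi\,dT$ is therefore $c(\m^2-\xi^2)$, with $c\in1+\So$ close to $1$. Hence $L'=c^{-1}T^2e^{-i\Theta}P'e^{i\Theta}$ has the form
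\begin{equation}\label{eq:normal}
L'=E_0^2+\m^2T^2+\triangle+h^{jA}E_jE_A+b^AE_A .
\end{equation}
Here $\triangle\geq0$ is the Laplacian of $\bbH^d$, the $h^{jA}\in\So$ are real and uniformly small for large $R$, and $b^A\in S^0$. The point is that each perturbing term of top order contains a spatial derivative.

\subsection{Spatial regularity}

Let $v$ be as in (a), and put $\tilde v=e^{-i\Theta}v$. Then $L'\tilde v$ is Schwartz, and $\la y\ra\leq CT$ on $\supp\tilde v$.

The computation \eqref{eq:div} applies to $L'$ and the frame $E_A$, with the measure $ds\,d\mathrm{vol}_{\bbH^d}$. Let $\cE[a](s)$ be the flux of $J[a]$ through a level set of $s$. It is comparable to $\sum_A\|E_Aa\|_{L^2(\bbH^d)}^2$. For $a$ supported in $\supp\tilde v$,
\begin{equation}\label{eq:energy}
\partial_s\cE[a]\leq C_1\cE[a]+\|L'a\|_{L^2}^2 .
\end{equation}

Let $\Lambda=(1+\triangle)^k$, $\cE_k=\cE[\Lambda\tilde v]$, and
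\[
F_l=\|E_0\tilde v\|_{H^l}+T\|\tilde v\|_{H^l}+\|\tilde v\|_{H^{l+1}} .
\]
We use three standard facts about $\bbH^d$: the equivalence $\|\Lambda a\|_{H^l}\simeq\|a\|_{H^{l+2k}}$, interpolation, and Sobolev embedding; see \cite{Shu}. The first gives $\cE_k\simeq F_{2k}^2$. The operator $\Lambda$ commutes with $E_0$, $T$ and $\triangle$. So for $k\geq1$, by \eqref{eq:normal},
\[
\|[L',\Lambda]\tilde v\|_{L^2}\leq o(1)F_{2k}+C_kF_{2k-1}\qquad(s\to\infty).
\]
Interpolation gives $F_{2k-1}\leq\delta F_{2k}+C_\delta F_0$ for any $\delta>0$. Inserting this in \eqref{eq:energy}, we find for large $s$ that
\[
\partial_s\cE_k\leq(C_1+1)\cE_k+C_k'\cE_0+2\|\Lambda L'\tilde v\|_{L^2}^2 .
\]
Since $\cE_0=O(T^{C_1})$, it follows that $\cE_k=O(T^{C_1+1})$ for all $k$. By Sobolev embedding, there is a single $\kappa$ such that
\begin{equation}\label{eq:spatial}
|E^I\tilde v|+|E^I\partial_T\tilde v|\leq C_IT^\kappa\qquad\text{for all spatial }I .
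\end{equation}

\subsection{Separating the two oscillations}

Extend $\tilde v$ by zero to $T\in\R$. Let $\cO^\alpha$ be the space of smooth functions with
\[
|\partial_T^lE^Ia|\leq C_{l,I,N}\la T\ra^{\alpha+N}\la y\ra^{-N}\qquad\text{for all }l,N\geq0\text{ and spatial }I .
\]
Then $\bigcap_\alpha\cO^\alpha$ is the Schwartz space. On $T\geq1$, we have $a\in\cA^\kappa$ if and only if $\partial_T^na\in\cO^{\kappa-n}$ for all $n$.

Put $D=-i\partial_T$ and $\Pi(\xi)=\m^2-\xi^2$. By \eqref{eq:normal}, $\Pi(D)\tilde v$ is a Schwartz function plus a finite sum of terms $c\,\partial_T^lE^I\tilde v$, with $c\in S^{-1}$, $l\leq1$ and $I$ spatial. Together with \eqref{eq:spatial} and the support condition, this shows that $\tilde v\in\cO^\kappa$. We claim that
\begin{equation}\label{eq:Pi}
\Pi(D)^n\tilde v\in\cO^{\kappa-n}\qquad\text{for all }n\geq0 .
\end{equation}
Assume this up to $n$. Leibniz's rule gives
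\[
\Pi(D)^n(c\,\partial_T^lE^I\tilde v)=\sum_j\frac1{j!}(D^jc)\,\partial_T^lE^I(\Pi^n)^{(j)}(D)\tilde v .
\]
Here $D^jc\in S^{-1-j}$, and $(\Pi^n)^{(j)}$ is divisible by $\Pi^{\max(n-j,0)}$. Each term thus lies in $\cO^{\kappa-n-1}$, which proves \eqref{eq:Pi}.

\begin{proof}[Proof of Proposition \ref{prop:split}]
(a) Choose $\varphi_\pm\in C_c^\infty(\R)$ equal to $1$ near $\pm\m$ and to $0$ near $\mp\m$. Put $v_\pm=e^{\mp i\m T}\varphi_\pm(D)\tilde v$. For $n\geq1$, the Fourier multipliers $\varphi_\pm$, $(\xi\pm\m)^{-n}\varphi_\pm$ and $(1-\varphi_+-\varphi_-)\Pi^{-n}$ have bounded, rapidly decaying kernels. They therefore preserve each $\cO^\alpha$. By \eqref{eq:Pi},
\[
(D\mp\m)^n\varphi_\pm(D)\tilde v\in\cO^{\kappa-n},\qquad(1-\varphi_+(D)-\varphi_-(D))\tilde v\in\cO^{\kappa-n}
\]
for all $n$. So $v_\pm\in\cA^\kappa$, and the remainder is Schwartz.

(b) Let $a=e^{i\m T}v_+$. Then $(D-\m)^na\in\cO^{\kappa-n}$ on $T\geq1$. Since $a+e^{-i\m T}v_-$ is Schwartz, also $(D+\m)^na\in\cO^{\kappa-n}$. These two polynomials in $D$ are coprime, so $a\in\cO^{\kappa-n}$ for every $n$. Thus $v_+$ is Schwartz, and then so is $v_-$.
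\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{The initial value problem}

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(a)}]
Let $v=\chi(\lambda/2R)u$. By Proposition \ref{prop:null}, $u-v$ is Schwartz. Hence so is $P'v=Pv$. Take $v_\pm\in\cA^\kappa$ from Proposition \ref{prop:split}(a). By \eqref{eq:conj}, the operator $e^{-i\Phi_\pm}P'e^{i\Phi_\pm}$ preserves $\cA^\kappa$. Proposition \ref{prop:split}(b) then shows that each $P'(e^{i\Phi_\pm}v_\pm)$ is Schwartz.

Put $a_\pm=\tau^{d/2}e^{\Gamma_\pm}v_\pm$, and drop the sign. Then $a\in\cA^{\kappa'}$ for some $\kappa'$, and \eqref{eq:WKB} gives
\begin{equation}\label{eq:Xa}
Xa-\cR a\in\cS^{-\infty}.
\end{equation}
Fix $N$. If $a\in\la y\ra^{-N}S^\alpha$, then $Xa\in\la y\ra^{-N}S^{\alpha-1/2}$. By Lemma \ref{lem:transport}(a), $a\in\la y\ra^{-N}S^{\alpha'}$ for every $\alpha'>\max(\alpha-\frac12,0)$. Starting at $\alpha=\kappa'+N$ and iterating, we get $a\in\la y\ra^{-N}S^{0+}$. Thus $a\in\cS^{0+}$, which proves \eqref{eq:main}.

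Now $Xa\in\cS^{-1+}$, so we may define $a^{(0)}=a-X^{-1}(Xa)$. This satisfies $Xa^{(0)}=0$. By \eqref{eq:Xa}, $a=a^{(0)}+\cK a$ modulo $\cS^{-\infty}$, and iteration gives \eqref{eq:exp}.

By Proposition \ref{prop:split}(b), $u$ determines $a_\pm$ modulo $\cS^{-\infty}$. Two choices of $a^{(0)}$ therefore differ by an element of $\ker X\cap\cS^{-1+}=\{0\}$.
\end{proof}

\subsection{The scattering problem}

Suppose that $g$ is globally hyperbolic, with spacelike Cauchy hypersurface $\{t=0\}$ whose causal future is $\R^{1,d}_+$. We use the following facts \cite[Ch.\ 3, App.\ A.5]{BGP}.
\begin{itemize}
\item The Cauchy problem is well posed in $C^\infty$.
\item For $f\in C_c^\infty$, the equation $Pv=f$ has a smooth solution supported in $J^-(\supp f)$.
\item Every $v\in C_c^\infty$ is supported in $J^-(\supp Pv)$.
\item For compact $K$, the set $J^-(K)\cap\R^{1,d}_+$ is compact.
\end{itemize}
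Let $\cD_+$ be the space of restrictions of $C_c^\infty(\R^{1,d})$ to $\R^{1,d}_+$. The last three facts show that $P$ is bijective on $\cD_+$. Abbreviate $\cS_+=\cS(\R^{1,d}_+)$.

\begin{lemma}\label{lem:back}
The map $P:\cS_+\to\cS_+$ is bijective in each of the following cases.

\textup{(i)} The coefficients in \eqref{eq:L} lie in $\cB$, and $\sup|G^{AB}-\eta^{AB}|$ is smaller than a constant depending only on $d$. In this case $g$ is globally hyperbolic, with spacelike Cauchy hypersurface $\{t=0\}$.

\textup{(ii)} $P$ satisfies the hypotheses of Theorem \ref{thm:main}\textup{(b)}.
\end{lemma}

\begin{proof}
(i) The differentials of $\sigma$ and $2\sigma\pm\log\la z\ra$ are timelike. A causal curve on which $\sigma$ is bounded thus stays in a compact set, and so can be extended. Hence the level sets of $\sigma$ are Cauchy hypersurfaces.

Let $v\in\cS_+$ and $J_k=\sum_{|I|=k}J[Z^Iv]$. By \eqref{eq:lower} and \eqref{eq:div}, $\dv J_k\geq-C_k|Z^{k+1}v|^2-|Z^kLv|^2$. By \eqref{eq:flux}, for $K\geq2C_k+2$,
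\[
\dv(e^{K\Xi}J_k)\geq e^{K\Xi}\big(|Z^{k+1}v|^2-|Z^kLv|^2\big).
\]
The outward flux through $\{\sigma=0\}$ is nonpositive, so
\[
\int_{t\geq0}e^{K\Xi}|Z^{k+1}v|^2\,d\mu\leq\int_{t\geq0}e^{K\Xi}|Z^kLv|^2\,d\mu .
\]
The norms on the left define the topology of $\cS_+$. So $P$ is injective with closed range. The range contains the dense subspace $\cD_+$, so $P$ is onto.

(ii) Cutting off the perturbation on a large compact set gives an operator $P''$, as in (i), which equals $P$ outside a compact set. It is bijective on $\cS_+$ and on $\cD_+$, hence on $\cS_+/\cD_+$. The operator $P$ induces the same map on this quotient and is bijective on $\cD_+$. It is therefore bijective on $\cS_+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(b)}]
If $b_\pm=0$, then $a_\pm^{(0)}=0$. By \eqref{eq:exp} we get $u\in\cS_+$, and so $u=0$ by Lemma \ref{lem:back}.

Conversely, let $b_\pm\in\cS(\R^d)$. Extend them to solutions of $X_\pm a_\pm^{(0)}=0$. These lie in $\cS^{0+}$ by Lemma \ref{lem:transport}(a). Borel summation gives $a_\pm$ satisfying \eqref{eq:exp}, and hence \eqref{eq:Xa}. By \eqref{eq:WKB}, the function
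\[
u_1=\chi(\lambda/2R)\tau^{-d/2}\sum_\pm e^{i\Phi_\pm-\Gamma_\pm}a_\pm
\]
has $Pu_1\in\cS_+$. Choose $u_2\in\cS_+$ with $Pu_2=Pu_1$. Then $u_1-u_2$ is a solution with Schwartz Cauchy data and the prescribed $b_\pm$.

It remains to prove continuity. By construction, each value of $a_\pm$ is a limit of integrals of $u$ over compact segments. Each value of $b_\pm$ is a limit of values of $a_\pm$ along an integral curve of $X_\pm$. By Banach--Steinhaus, applied twice, $b_\pm(y)$ depends continuously on the Cauchy data. The closed graph and open mapping theorems finish the proof.
\end{proof}

\subsection{Explicit phases}

Let $\cT^\alpha$ consist of the functions on $\cC$ with $|E^Ia|\leq C_I\tau^\alpha\la y\ra^{N_I}$ for all $I$. Then $\cT^\alpha\cS^\beta\subset\cS^{\alpha+\beta}$. An expansion on $\bbO$ in powers of $1/\lambda=\la y\ra/\tau$ and their logarithms is also an expansion in $\tau$, with coefficients of polynomial growth in $y$ and remainders in these spaces. The cutoff $\chi(\lambda/R)$ changes it only by an element of $\cT^{-\infty}$. Conversely, an expansion in $\tau$ with values in $\cS(\R^d_y)$ is an expansion on $\bbO$ which vanishes to infinite order at null infinity.

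\begin{lemma}\label{lem:ode}
Fix a sign. Let $\phi\in\Phi_\pm+\cT^{0+}$ satisfy $|\operatorname{Im}\phi|\leq C\log\tau$. Suppose that
\[
\tau^{d/2}e^{-i\phi}P'e^{i\phi}\tau^{-d/2}=\pm2i\m\tau^{-1}(E_0-\cD),
\]
where $\cD$ is a differential operator in the $E_\alpha$ with coefficients in $\cT^{-\delta}$, $\delta>0$. Then $u_\pm=e^{i(\Phi_\pm-\phi)-\Gamma_\pm}a_\pm$ satisfies
\[
u_\pm-\sum_{j<J}(E_0^{-1}\cD)^jc\in\cS^{-J\delta}\qquad(J\geq1)
\]
for some $c\in\cS(\R_y^d)$. Here $E_0^{-1}F=-\int_\tau^\infty F\,d\tau'/\tau'$.
\end{lemma}

\begin{proof}
The exponential factor lies in some $\cT^\kappa$, so $u_\pm\in\cS^{\kappa+1}$. By \eqref{eq:WKB} and \eqref{eq:Xa}, $E_0u_\pm-\cD u_\pm\in\cS^{-\infty}$. Integrating repeatedly from $\tau=1$ lowers the order until $u_\pm\in\cS^0$. Then $E_0u_\pm\in\cS^{-\delta}$, so $u_\pm$ has a limit $c$. Thus $u_\pm=c+E_0^{-1}\cD u_\pm$ modulo $\cS^{-\infty}$, and we iterate.
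\end{proof}

Suppose that $\phi=\pm\m\tau(1+w)$, and that $w,G-\eta,W^\alpha\in\cT^{-\delta}$ with $0<\delta\leq1$. Since $\square\tau=d/\tau$, formula \eqref{eq:conj} gives
\begin{equation}\label{eq:conj2}
\tau^{d/2}e^{-i\phi}P'e^{i\phi}\tau^{-d/2}=p(d\phi)+\tau^{-1}\big(\pm2i\m E_0+q\pm i\m q^0+\cD_0\big).
\end{equation}
Here $\cD_0$ has order two and coefficients in $\cT^{-\delta}$.

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
The functions $G-\eta,W^\alpha,V$ lie in $\varrho C^\infty(\bbO)$. So $\Phi_\pm\mp\m\tau\in S^{0+}$ by Proposition \ref{prop:eik}. For $\phi=\pm\m\tau$, the operator \eqref{eq:conj2} equals $\pm2i\m\tau^{-1}(E_0-ih_\pm-\cD_1)$, where the coefficients of $\cD_1$ have expansions in $\tau^{-1},\tau^{-2},\dots$. The function $h_\pm$ lies in $S^0$.

Conjugating further by $\tau^{ih_\pm}$ removes the term $-ih_\pm$. It introduces at most two powers of $\log\tau$ into $\cD_1$, and none if $h_\pm=0$. Now apply Lemma \ref{lem:ode} with $\phi=\pm\m\tau+h_\pm\log\tau$. On decaying terms, $E_0^{-1}$ does not raise the power of $\log\tau$, so the expansion has the stated form.
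\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rates}]
(a) Use Proposition \ref{prop:eik}, \eqref{eq:conj2} and Lemma \ref{lem:ode}, with $\phi=\Phi_\pm$ and $\delta=\epsilon$. Under the additional hypothesis, $\Phi_\pm\mp\m\tau\in S^{0+}$ and $p(\pm\m\,d\tau)\in S^{-1-\epsilon}$. The same argument then applies with $\phi=\pm\m\tau$.

(b) All exponents occurring in $G-\eta,W^\alpha,V$ are positive. The bounded functions $q^\alpha,q$ have bounded limits at timelike infinity. Choose an irrational $\epsilon\in(0,1)$ smaller than every positive exponent that occurs in any coefficient. Then $w=w_\pm\in S^{-\epsilon}$.

Let $\cF\subset\cT^{-\epsilon}$ be the algebra of real finite sums of terms $\tau^{-\alpha}(\log\tau)^kc(y)$, with $\alpha>\epsilon$ and $c$ polyhomogeneous. The operator $E_0+1$ maps $\cF$ onto itself, and $\cN$ maps $\cF$ into $\cF+\cT^{-2}$. So we can choose $w_1=0$ and $w_{j+1}\in\cF$ with $(E_0+1)w_{j+1}-\cN[w_j]\in\cT^{-2}$.

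If $w-w_j\in\cT^{-\beta}$, then $\cN[w]-\cN[w_j]\in\cT^{-\beta-\epsilon}$, by \eqref{eq:eik}. Hence, if $w-w_j\in\cT^{-j\epsilon}$ and $j\epsilon<1$, then
\[
(E_0+1)(w-w_{j+1})\in\cT^{-(j+1)\epsilon},\qquad w-w_{j+1}\in\cT^{-\min((j+1)\epsilon,1)} .
\]
The second statement follows from the first by integration from $\tau=1$. Let $J$ be the first integer with $\delta:=J\epsilon-1>0$, and put $\phi_0=\pm\m\tau(1+w_J)$. Then $\Phi_\pm-\phi_0\in\cT^0$, and $p(d\phi_0)\in\cT^{-1-\delta}$ by \eqref{eq:eik}.

Let $\gamma_0(y)$ be the limit of $(q\pm i\m q^0)/(\pm2i\m)$ as $\tau\to\infty$. By \eqref{eq:conj2}, Lemma \ref{lem:ode} applies to $\phi_\pm=\phi_0+i\gamma_0\log\tau$, with $\delta/2$ in place of $\delta$. The coefficients of $\cD$ are polyhomogeneous, so $E_0^{-1}\cD$ preserves polyhomogeneous expansions with values in $\cS(\R^d_y)$. Thus $u_\pm$ has such an expansion.
\end{proof}

\subsection{Symbols on the radial compactification}

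The next statement extends the familiar logarithmic correction of the light cones of a metric with mass; compare \cite{BVW}.

\begin{proposition}\label{prop:cart}
Suppose that, in \eqref{eq:P}, the Cartesian components of $g-g_\bbM$, $W$ and $V$ lie in $S^{-\epsilon}(\bbM)$ for some $\epsilon>0$, and those of $Q$ lie in $S^{-1}(\bbM)$. Decrease $\epsilon$ to an irrational number in $(0,1)$. Then there are a diffeomorphism $\iota\in\mathrm{id}+S^{1-\epsilon}(\bbM)$ and a real function $\vartheta\in S^{1-\epsilon}(\bbM)$ such that $e^{-i\vartheta}(\iota^*P)e^{i\vartheta}$ is weakly admissible. Both are trivial near $\{t=0\}$.
\end{proposition}

\begin{proof}
We work near the future cone $\{t=r\}$, for large $r$; the past cone is treated in the same way. Let $K=\partial_t+\partial_r$ and $h=g-g_\bbM$. Let $e$ denote $r^{-1}$ times a vector field on the sphere.

Suppose that $h(K,K)$ and $h(K,e)$ restrict to symbols of order $-\mu$ on the cone, where $\mu\geq\epsilon$ and $\mu\neq1$. For a vector field $\xi$, put $\xi_K=g_\bbM(\xi,K)$ and $\xi_e=g_\bbM(\xi,e)$. Then
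\[
(\mathcal L_\xi g_\bbM)(K,K)=2K\xi_K,\qquad(\mathcal L_\xi g_\bbM)(K,e)=rK(\xi_e/r)+e\xi_K .
\]
On the cone, set
\[
\xi_K=-\frac12\int^rh(K,K)\,dr',\qquad\xi_e=r\int_r^\infty\big(h(K,e)+e\xi_K\big)\frac{dr'}{r'},
\]
and let the remaining component vanish. The first integral starts at $1$ if $\mu<1$, and at $\infty$ if $\mu>1$. Extend $\xi$ to an element of $S^{1-\mu}(\bbM)$ supported in a conic neighborhood of the cone. Cut it off to large $r$, so that $\|D\xi\|<1/2$. Then $\mathrm{id}+\xi$ is a diffeomorphism, and
\[
(\mathrm{id}+\xi)^*g-g-\mathcal L_\xi g_\bbM\in S^{-\mu-\epsilon}(\bbM).
\]
This replaces $\mu$ by $\mu+\epsilon$. Starting with $\mu=\epsilon$, we reach $\mu>2$ in finitely many steps.

Conjugation by $e^{i\vartheta}$ replaces the one-form $A=g(W,\cdot)$ by $A-d\vartheta$, and preserves the hypotheses. By integrating along $K$, we choose $\vartheta$ so that the new $A(K)$ vanishes on the cone for large $r$.

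By Taylor's theorem, $h(K,K)$, $h(K,e)$ and $A(K)$ now lie in $S^{-2}(\bbM)+\ell_-S^{-1-\epsilon}(\bbM)$ near the cone. By Lemma \ref{lem:frame}, their products with $\la\ell_+\ra/\la\ell_-\ra$ lie in $\varrho^\epsilon\cB$. Among $\varrho N_+$, $\varrho N_-$ and the fields $e$, the only one with unbounded Cartesian components is $\varrho N_+=\frac12(\la\ell_+\ra/\la\ell_-\ra)^{1/2}K$, and its growth is cancelled in $h(\varrho N_+,\varrho N_-)$. Away from the cones, the $\varrho Z_\alpha$ have components in $S^0(\bbM)$. So all components of $h$ and $A$ in the frame $\varrho Z_\alpha$ lie in $\varrho^\epsilon\cB$. The same then holds for $G-\eta$ and $W^\alpha$. The conditions on $V$ and $Q$ follow directly from Lemma \ref{lem:frame}.
\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $g_\delta=g_\bbM$ outside the forward cone. Inside it, put
\[
g_\delta^{-1}=\tau^{-2}\Big[-\big(E_0+\delta\chi(\lambda/2)\,y\cdot\partial_y\big)^{\otimes2}+\sum_jE_j^{\otimes2}\Big].
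\]
Since $y\cdot\partial_y=\la y\ra^{-1}y_jE_j$, the matrix $G-\eta$ is $O(\delta)$ in $C^\infty(\bbO)$, by \S\ref{sub:cyl}. For small $\delta$, Lemma \ref{lem:back}(i) applies to $P=\square_{g_\delta}+\m^2$.

Use the coordinates $\tau$ and $\hat y=\tau^{-\delta}y$ in the region where $1<|\hat y|<3$ and $\tau$ is large. There $\lambda\simeq\tau^{1-\delta}$, so the cutoff equals $1$, and
\[
g_\delta^{-1}=-\partial_\tau^{\otimes2}+\tau^{-2}\Big[\tau^{-2\delta}\sum_j\partial_{\hat y_j}^{\otimes2}+(\hat y\cdot\partial_{\hat y})^{\otimes2}\Big].
\]
The volume density is $\mathcal J=\tau^{d+(d-1)\delta}(\tau^{-2\delta}+|\hat y|^2)^{-1/2}$. Hence
\[
\mathcal J^{1/2}P\mathcal J^{-1/2}=\partial_\tau^2+\m^2+\tau^{-2}B,
\]
where $B$ is a differential operator in $\hat y$ whose coefficients are symbols of order zero in $\tau$.

Take $a_0\in C_c^\infty(\{1<|\hat y|<3\})$ with $a_0(\hat y_0)=1$ for some $\hat y_0$. Define
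\[
a_{j+1}=\frac1{2i\m}\int_\tau^\infty(\partial_\tau^2+\tau^{-2}B)a_j\,d\tau .
\]
Then $a_j$ is a symbol of order $-j$ in $\tau$, supported over $\supp a_0$. Let $a$ be a Borel sum of the $a_j$, and put $u_1=\chi(\tau/M)\mathcal J^{-1/2}e^{i\m\tau}a$ with $M$ large. Then $Pu_1\in\cS_+$. By Lemma \ref{lem:back}(i), there is a solution $u$ of $Pu=0$ with $u-u_1\in\cS_+$. Its Cauchy data are Schwartz.

Along the curve $y=\tau^\delta\hat y_0$ we have $|u|\simeq\tau^{-(d+(d-1)\delta)/2}$ for large $\tau$. On the other hand, \eqref{eq:rapid} would give $|u|=O(\tau^{\kappa-N\delta})$ there for every $N$.
\end{proof}

\end{document}
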